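\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf On the number of lens spaces not determined by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge 3$. We show that the number of lens spaces of dimension $2n-1$, with fundamental group of order at most $x$, that are isospectral to a non-isometric lens space is $c_nx^{n/2}+O(x^{(n-1)/2+\varepsilon})$, where $c_n>0$. The total number of lens spaces in this range has order $x^n$. This proves, in a sharp form, the conjecture of Lauret and Linowitz that almost all lens spaces are spectrally unique. The main term comes from a single family of pairs. The proof combines Mann's theorem on roots of unity, a count of common eigenvectors modulo prime powers, and the convolution method.
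\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime, $e(x)=\exp(2\pi \mathrm{i}x)$, $\mu$ is the M\"obius function, $\varphi$ is Euler's function and $*$ stands for Dirichlet convolution. We write each positive integer $q$ as $q=r^2t$ with $t$ squarefree. Implied constants may depend on $n$ and $\varepsilon$.

Let $s=(s_1,\ldots,s_n)$ be a vector of units modulo $q$. The lens space $L(q;s)$, of order $q$, is the quotient of the unit sphere in $\C^n$ by the group generated by $\operatorname{diag}(e(s_1/q),\ldots,e(s_n/q))$. Two standard facts will be used, see \cite[Section 2.3]{LL}. The spaces $L(q;s)$ and $L(q;s')$ are isometric if and only if $s'$ is obtained from $s$ by a permutation, changes of signs and multiplication by a unit. Two lens spaces have the same Laplace spectrum if and only if they have the same $n$, the same $q$ and the same function
\begin{equation}\label{gen}
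F(z)=\sum_{j \bmod q}\ \prod_{k=1}^n \frac1{(1-e(js_k/q)z)(1-e(-js_k/q)z)} .
\end{equation}

A lens space is \emph{spectrally unique} if it is isometric to every lens space with the same spectrum. Let $N_n(q)$ be the number of isometry classes of lens spaces of dimension $2n-1$ and order $q$, and let $E_n(q)$ be the number of these that are not spectrally unique.

A.~Ikeda and Y.~Yamamoto \cite{IY,Yam} proved that $E_2(q)=0$. In higher dimensions Ikeda \cite{Ike} found isospectral, non-isometric lens spaces, starting with $n=3$, $q=11$. E.~A.~Lauret, R.~J.~Miatello and J.~P.~Rossetti \cite{LMR} found infinitely many examples for $n=3$, of the form
\begin{equation}\label{pair}
L(q;1+rta_1,\ldots,1+rta_n),\qquad L(q;1-rta_1,\ldots,1-rta_n),
\end{equation}
where $a\in(\Z/r\Z)^n$. Two lens spaces isometric to those in \eqref{pair} will be called an \emph{LMR pair}, whether or not they are isospectral. D.~R.~DeFord and P.~G.~Doyle \cite[Th.~1]{DD} showed that the spaces \eqref{pair} are isospectral on forms of every degree if, modulo each divisor of $r$, either the $a_k$ are distinct or $-a$ is a permutation of a translate of $a$. Further examples and computations can be found in \cite{AL,Lau} and in the survey \cite{LMRs}.

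E.~A.~Lauret and B.~Linowitz \cite[Section 8]{LL} tabulated the proportion of spectrally unique lens spaces for $3\le n\le 7$, and conjectured that it tends to $1$ in each fixed dimension. The constructions above give lower bounds for $E_n(q)$. We know of no published nontrivial upper bound for $n\ge3$ and large $q$.

Here we prove that for every $n\ge 3$ there is a constant $c_n>0$ with
\[
\sum_{q\le x}E_n(q)=c_nx^{n/2}+O\bigl(x^{(n-1)/2+\varepsilon}\bigr),
\]
and that LMR pairs account for the whole main term. Since $\sum_{q\le x}N_n(q)\asymp x^n$, the conjecture follows.

We start by comparing the poles of \eqref{gen}, an idea that goes back to \cite{IY} and is also used in \cite{DD}. As is usual in the study of torsion points on subvarieties of tori, a theorem of H.~B.~Mann \cite{Man} turns the resulting relations into identities of rational functions. The new step is to deduce from these identities that $s$ is a common eigenvector, modulo $q$, of one of finitely many algebras of matrices, all of whose eigenspaces are small. The number of such vectors is a multiplicative function of $q$, which we estimate prime by prime.

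In another direction, M.~Colantonio and E.~A.~Lauret \cite{CL} have recently shown that the spectrum of a general spherical space form does not determine its fundamental group.

\section{Main results}

Fix $n\ge3$. For $\omega=(\omega_1,\ldots,\omega_n)$, define the complete symmetric polynomials by $\sum_{j\ge0}h_j(\omega)z^j=\prod_k(1-\omega_kz)^{-1}$. If the $\omega_k$ are $m$-th roots of unity, we call $\omega$ \emph{balanced} when
\[
h_i(\omega)\overline{h_j(\omega)}\in\R\quad\text{for all } i\equiv j\pmod m .
\]
By partial fractions,
\begin{equation}\label{hj}
h_j(\omega)=\sum_{k=1}^n f_k(j)\,\omega_k^j\qquad(j\ge0),
\end{equation}
with polynomials $f_k$ of degree less than $n$. Thus $h_j(\omega)$ is a polynomial in $j$ on each residue class modulo $m$, and the definition does not change if $m$ is replaced by a multiple. If the $\omega_k$ are distinct, then the $f_k$ are constants, so $\omega$ is balanced. Real vectors are balanced as well.

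Call $a\in(\Z/r\Z)^n$ \emph{admissible} if $(e(ba_1/r),\ldots,e(ba_n/r))$ is balanced for every $b\in\Z$. Let $\delta_n(r)$ be the proportion of admissible vectors.

Our results are as follows.

\begin{theorem}\label{Th1}
There is a constant $C=C(n)\ge1$ with the following property. Put
\[
R_n(q)=q^{(n-1)/2}\prod_{p\mid q}\frac Cp .
\]
For all but $O(R_n(q))$ isometry classes of lens spaces $L$ of dimension $2n-1$ and order $q$, every lens space that is isospectral but not isometric to $L$ forms an LMR pair with $L$.
\end{theorem}

\begin{theorem}\label{Th2}
For every $q=r^2t$ we have
\begin{equation}\label{single}
E_n(q)=\frac{\delta_n(r)}{n!}\,r^{n-1}+O(R_n(q)),
\end{equation}
and for every $\varepsilon>0$,
\begin{equation}\label{total}
\sum_{q\le x}E_n(q)=c_nx^{n/2}+O\bigl(x^{(n-1)/2+\varepsilon}\bigr),
\end{equation}
where
\[
c_n=\frac{\zeta(n/2)}{\zeta(n)}\cdot\frac{\kappa_n}{n\cdot n!},\qquad
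\kappa_n=\sum_{d=1}^\infty\frac{(\mu*\delta_n)(d)}d>0 .
\]
\end{theorem}

Formula \eqref{total} gives the conjecture of Lauret and Linowitz together with the exact rate of convergence.

\begin{corollary}\label{Cor1}
Among the lens spaces of dimension $2n-1$ and order at most $x$, the proportion that are not spectrally unique is $\asymp x^{-n/2}$ as $x\to\infty$.
\end{corollary}

In dimension five the constant is an Euler product.

\begin{corollary}\label{Cor2}
We have $E_3(p)=O(1)$ for primes $p$, and $\sum_{q\le x}E_3(q)=c_3x^{3/2}+O(x^{1+\varepsilon})$ with
\[
c_3=\frac{25}{288}\,\zeta(3/2)\prod_p\Bigl(1-\frac3{p^2}+\frac2{p^3}\Bigr)\approx0.065 .
\]
All but $O(x^{1+\varepsilon})$ of the spaces counted have exactly one non-isometric isospectral partner among lens spaces, and are isospectral to it on forms of every degree.
\end{corollary}

\begin{remark}{\rm
Our proof uses a compactness argument and gives no value for $C(n)$. For prime orders it gives $E_n(p)\ll p^{(n-3)/2}$. We do not know whether $E_n(p)$ is bounded for each fixed $n\ge4$.}
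\end{remark}

\section{Proofs}

The first two lemmas concern LMR pairs.

\begin{lemma}\label{L1}
If $rt$ is large enough in terms of $n$, then the spaces \eqref{pair} are isospectral if and only if $a$ is admissible.
\end{lemma}

\begin{proof}
Put $\omega^b=(e(ba_k/r))_k$. For the first space in \eqref{pair}, the $j$-th term of \eqref{gen} is
\[
\sum_{u,v\ge0}z^{u+v}e(j(u-v)/q)\,h_u(\omega^j)\overline{h_v(\omega^j)} .
\]
Summing over $j\equiv b\pmod r$ leaves only the terms with $u-v=lrt$, $l\in\Z$. Replacing $a$ by $-a$ conjugates the $h_u$, and the pairs $(b,l)$ and $(-b,-l)$ contribute equally. Hence the two functions \eqref{gen} differ by
\begin{equation}\label{diff}
4\mathrm{i}rt\sum_{b\bmod r}\ \sum_{l\ge1}\bigl(e(b/r)z^{rt}\bigr)^l\Delta_b(l,z),
\end{equation}
where
\[
\Delta_b(l,z)=\sum_{v\ge0}z^{2v}\operatorname{Im}\bigl(h_{v+lrt}(\omega^b)\overline{h_v(\omega^b)}\bigr).
\]
Now $\Delta_b$ vanishes identically exactly when $\omega^b$ is balanced. So admissibility is sufficient.

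Suppose that $\Delta_b\ne0$. Then $\omega^b$ is not real, so $r\nmid 2b$. By \eqref{hj}, every $\Delta_{b'}$ is a polynomial in $l$ whose coefficients are rational functions of $z$ of degree $O(1)$, with poles only where $z^{2r}=1$. If $rt$ is large, the leading coefficient of $\Delta_b$ is nonzero at some solution $z_0$ of $z^{rt}=e(-b/r)$. We have $z_0^{2r}\ne1$. Thus the term $b$ of \eqref{diff} has a pole at $z_0$ and the other terms do not.
\end{proof}

\begin{lemma}\label{L2}
The series defining $\kappa_n$ converges absolutely, $\kappa_n>0$, and for $y\ge1$,
\[
\sum_{r\le y}\delta_n(r)r^{n-1}=\frac{\kappa_n}{n}y^n+O(y^{n-1+\varepsilon}).
\]
\end{lemma}

\begin{proof}
Let $g=\mu*\delta_n$. Then $g(d)$ is the average over $a\in(\Z/d\Z)^n$ of the sum of $\mu(d/m)$ over those $m\mid d$ for which $a$ is admissible modulo $m$. Suppose that $p^k\parallel d$ and that the coordinates of $a$ are distinct modulo $p^k$. If $p^k\mid m$ and $p\nmid b$, the numbers $e(ba_i/m)$ are distinct. So $a$ is admissible modulo $m$ if and only if it is admissible modulo $m/p$, and the sum vanishes. It follows that
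\[
|g(d)|\le\prod_{p^k\parallel d}2\binom n2p^{-k}\ll d^{\varepsilon-1}.
\]
The asymptotic formula now follows from
\[
\sum_{r\le y}\delta_n(r)r^{n-1}=\sum_{d\le y}g(d)\Bigl(\frac{y^n}{nd}+O(y^{n-1})\Bigr).
\]
In the same way, $\kappa_n$ is the mean value of $\delta_n$. A vector whose coordinates are distinct modulo every $p\mid r$ is admissible. Hence $\delta_n(r)\ge\prod_{p\mid r}\vartheta_p$, where $\vartheta_p=\prod_{i=1}^{n-1}(1-i/p)\ge0$. This minorant has mean value $\prod_p(1-(1-\vartheta_p)/p)>0$.
\end{proof}

The next lemma supplies the local bounds for Theorem \ref{Th1}.

\begin{lemma}\label{L3}
Let $d\le n$, and let $M_1,\ldots,M_m$ be integer $d\times d$ matrices whose span over $\Q$ is a commutative algebra containing the identity. Assume that each common eigenspace in $\C^d$ has dimension at most $(n-1)/2$. Let $\rho(p^a)$ be the number of $v\in(\Z/p^a\Z)^d$ with $v_1=1$ that are eigenvectors of all the $M_j$. Then one of the following holds.

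{\rm(i)} $\rho(p^a)\ll p^{a(n-1)/2-1}$ for all prime powers $p^a$, with a constant depending on the matrices.

{\rm(ii)} $d=n$ and $M_j=\alpha_j+N_j$, where $\alpha_j\in\Q$, the $N_j$ are nilpotent, and their images together span a line.
\end{lemma}

\begin{proof}
Embed $\overline\Q$ in $\overline\Q_p$. We shall use the fact that $p^{\ord_p\beta}\ll1$ for $\beta$ in a fixed finite set of nonzero algebraic integers. Lift $v$ to $\Z_p^d$, keeping $v_1=1$, and put $x_j=(M_jv)_1$. Let $b\le a$ be the largest integer such that every $x_j$ is congruent modulo $p^b$ to an eigenvalue $\alpha_j\in\Z_p$ of $M_j$. Put $b=0$ if some $M_j$ has no eigenvalue in $\Z_p$.

Case I. Let $b<a/2$. For some $j$ we have $\ord_p(x_j-\alpha)\le b$ for all eigenvalues $\alpha\in\Z_p$ of $M_j$. Any other eigenvalue $\alpha$ has a conjugate $\alpha'\ne\alpha$ over $\Q_p$, and $\ord_p(x_j-\alpha)\le\ord_p(\alpha-\alpha')$. So the power of $p$ dividing $\det(M_j-x_j)$ is $O(p^{nb})$. Therefore $(M_j-x_j)v\equiv0\pmod{p^a}$ has $O(p^{nb})$ solutions, of which $O(p^{nb-a})$ have $v_1=1$. There are $O(p^{a-b})$ choices for $j$ and $x_j \bmod p^a$. Summing over $b\le(a-1)/2$ gives $O(p^{(n-1)(a-1)/2})$, which is within the bound (i).

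Case II. Let $b\ge a/2$ and put $c=a-b$. Fix the $\alpha_j$, for which there are $O(1)$ choices, and put $N_j=M_j-\alpha_j$. Let $N$ be the linear map sending $v$ to the matrix with columns $N_1v,\ldots,N_mv$. Its kernel has dimension $\gamma\le(n-1)/2$. We have
\[
Nv=p^bY,\qquad Y\equiv v\eta\pmod{p^c},
\]
where $\eta$ is the row vector with entries $(x_j-\alpha_j)/p^b$. If $c>0$, one of these entries is a unit.

The matrix $Y$ belongs to the lattice of $p$-integral points in the image of $N$, so it has at most $p^{c(d-\gamma)}$ possible residues modulo $p^c$. The residue determines $v$ modulo $p^c$, because $v_1=1$, and it determines $Nv$ modulo $p^a$. Two vectors with the same residue therefore differ by $p^cw$, where $w_1=0$ and $Nw\equiv0\pmod{p^b}$. By the Smith normal form, this congruence has $O(p^{b\gamma})$ solutions modulo $p^b$. Since $v$ is one of them, $O(p^{b(\gamma-1)})$ of them have $w_1=0$. So the number of $v$ is $O(p^E)$, where
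\[
E=c(d-1)+(b-c)(\gamma-1)\le\frac{a(n-1)}2-(b-c)-c(n-d).
\]
On summing over $b$, this is within the bound (i), except when $b=c$ and $d=n$.

In that case $Y$ has rank one modulo $p$. Suppose that some $2\times2$ minor of $Nv$ is a nonzero quadratic form in $v$. For large $p$ this minor vanishes modulo $p$ on a proportion at most $2/p$ of the lattice, and we gain the missing factor. For bounded $p$ the factor is absorbed by the implied constant.

Otherwise the image of $N$ is a linear space of matrices of rank at most one. Then all their rows lie in one line, or all their columns do. In the first case the $N_j$ are multiples of a single matrix. The algebra then has dimension at most $2$, so that matrix satisfies a quadratic equation and has an eigenspace of dimension at least $n/2$. This is excluded. Thus the images of the $N_j$ span a line $\ell$. If some $N_j$ were not nilpotent, every $N_i$ would map $\ker N_j$ into $\ell\cap\ker N_j=0$, giving $\gamma=n-1$, which is also excluded. Hence the $N_j$ are nilpotent, $\alpha_j=\operatorname{tr}(M_j)/n$, and (ii) holds.
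\end{proof}

Let $A$ be a finitely generated abelian group with a distinguished element $1$, and let $X(A)=\operatorname{Hom}(A,\C^*)$. For $u\in A$ let $[u]$ be the function $\chi\mapsto\chi(u)$ on $X(A)$. These functions are linearly independent. Put
\[
\sigma_u=2-[u]-[-u],\qquad D_u=\sigma_1-\sigma_u=[-u]\,(1-[u+1])\,(1-[u-1]).
\]
We call $u+1$ and $u-1$ the \emph{weights} of $u$.

\begin{lemma}\label{L4}
Suppose that $1$ and the weights of $u_1,\ldots,u_m,v_1,\ldots,v_m$ have infinite order. If $\prod_kD_{u_k}=\prod_kD_{v_k}$ on $X(A)$, then the $u_k$ and the $v_k$ agree up to order and signs.
\end{lemma}

\begin{proof}
Grade the group ring by a homomorphism $A\to\R$ that is nonzero on the weights. After changing the signs of the weights of negative degree, the identity becomes $\prod(1-[w])=\pm[u]\prod(1-[w'])$ for some $u\in A$. The terms of lowest degree give $\pm[u]=1$. The terms of the next degree show that some $w$ equals some $w'$. As $1-[w]$ is not a zero divisor, we can cancel it and continue. So the two lists of weights agree up to order and signs, that is,
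\[
([1]+[-1])\sum_k([u_k]+[-u_k])=([1]+[-1])\sum_k([v_k]+[-v_k]).
\]
The first factor is not a zero divisor either, and the lemma follows.
\end{proof}

For the next three lemmas, fix a sequence of pairs $L(q_\nu;s^{(\nu)})$, $L(q_\nu;s'^{(\nu)})$ of isospectral, non-isometric lens spaces with $q_\nu\to\infty$. Fix also a nonprincipal ultrafilter; ``almost all $\nu$'' means all $\nu$ in some member of it. Let $R$ be the ultraproduct of the rings $\Z/q_\nu\Z$. The sequence defines units $s_k,s'_k\in R$. Write $\bar u$ for the image of $u\in R$ in $R\otimes\Q$. This algebra contains $\Q$, since $1\in R$ has infinite additive order.

The $i$-th \emph{row} of $s$ is the list of the \emph{entries} $u_{ki}=s_k/s_i$, $1\le k\le n$. Rows are considered up to order and signs. Permuting the $s_k$, changing their signs or multiplying them by a common unit does not change the collection of rows. As the spaces are not isometric,
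\begin{equation}\label{noniso}
\text{no row of $s$ is a row of $s'$.}
\end{equation}
The \emph{span} of row $i$ is $W_i=\sum_k\Q\bar u_{ki}$. Since $W_i=\bar u_{ki}W_k$, its dimension does not depend on $i$. Put $Q_i=\prod_{k\ne i}D_{u_{ki}}$. Primed symbols denote the corresponding objects for $s'$.

Let $A\subset R$ be the additive group generated by all entries of $s$ and $s'$, and let $A_0$ be its torsion subgroup. For almost all $\nu$ there is a natural homomorphism $A\to\Z/q_\nu\Z$, which is injective on $A_0$. Hence $A_0$ is cyclic. The connected components $X_\psi$ of $X(A)$ correspond to the characters $\psi$ of $A_0$.

On a given component, let $m_i$ be the number of $k$ for which $\sigma_{u_{ki}}=\sigma_1$ identically. Let $P_i(y)$ be the principal part at $y=\sigma_1$ of
\[
\frac1{m_i}\prod_{k=1}^n\frac1{y-\sigma_{u_{ki}}}.
\]
Its coefficients are rational functions on $X_\psi$. If $m_i=1$, then $P_i(y)=Q_i^{-1}(y-\sigma_1)^{-1}$.

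\begin{lemma}\label{L5}
The rows of $s$ and the rows of $s'$ have the same set of spans. Let $W$ be one of them, and put $I=\{i:W_i=W\}$, $J=\{j:W'_j=W\}$. Then $|I|\ge2$, $|J|\ge2$, and on every component,
\begin{equation}\label{ident}
\sum_{i\in I}P_i(y)=\sum_{j\in J}P'_j(y).
\end{equation}
\end{lemma}

\begin{proof}
Step 1. We show that $\sum_{i=1}^nP_i=\sum_{j=1}^nP'_j$ on $X_\psi$. The substitution $y=2-z-1/z$ in \eqref{gen} shows that the two spaces of order $q_\nu$ have the same function
\[
G(y)=\sum_\chi\prod_{k=1}^n\frac1{y-\sigma_{s_k}(\chi)},
\]
where $\chi$ runs over the additive characters of $\Z/q_\nu\Z$. Choose $1\le l\le|A_0|$ such that $\chi_\nu(u)=e(lu/q_\nu)$ restricts to $\psi$ for almost all $\nu$. A fixed $u\in A$ satisfies $\chi_\nu(u)=1$ for almost all $\nu$ if and only if $u\in\ker\psi$. The terms of $G$ with a pole at $y=\sigma_1(\chi_\nu)$ come from the characters $u\mapsto\chi_\nu(\pm u/s_i)$, and each of these is listed $m_i$ times. So the principal part of $G$ there is $2\sum_iP_i$, evaluated at $\chi_\nu$.

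Take a coefficient of $\sum P_i-\sum P'_j$ and clear its denominators. We obtain a finite sum $f=\sum c_u[u]$, with $c_u\in\Q$, such that $f(\chi_\nu)=0$ for almost all $\nu$. Mann's theorem \cite[Th.~1]{Man} says that if a rational linear combination of $m$ roots of unity vanishes, and no proper subsum does, then the ratios of these roots have order dividing $\prod_{p\le m}p$. Split $f(\chi_\nu)$ into minimal vanishing subsums. For almost all $\nu$, each of them is then supported on one coset of $A_0$. So the part of $f$ on each coset vanishes at $\chi_\nu$, and hence on all of $X_\psi$.

Step 2. Let $V$ be a subspace of $A\otimes\Q$ containing $1$. Choose a homomorphism $\xi:A\to\Z$ whose linear extension vanishes on $V$, but on no entry outside $V$. Replace a generic $\chi\in X_\psi$ by $u\mapsto\chi(u)Z^{\xi(u)}$ and let $Z\to\infty$. If $W_i\subset V$, then $P_i$ is unchanged. Otherwise $P_i\to0$, since $\sigma_u\to\infty$ for each entry outside $V$. Therefore
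\begin{equation}\label{sub}
\sum_{W_i\subset V}P_i=\sum_{W'_j\subset V}P'_j .
\end{equation}

Step 3. We show that a nonempty sum in \eqref{sub} is nonzero on the identity component. Put $T_i=\operatorname{Res}_{y=\sigma_1}(y/\sigma_1)^{n-1}P_i(y)$. Divide the indices into \emph{blocks}, where $i$ and $k$ lie in the same block if $\bar u_{ki}\in\Q$. Each sum in \eqref{sub} is over a union of blocks.

Choose real linear forms $\xi_0,\xi_1$ on $A\otimes\Q$ such that $\xi_1(1)=1$, $\xi_0(1)=0$, and $\xi_0(\bar u)\ne0$ for all entries with $\bar u\notin\Q$. We evaluate at
\[
\chi(u)=\exp\bigl(\mathrm{i}\tau\xi_0(\bar u)+\mathrm{i}\tau^2\xi_1(\bar u)\bigr),\qquad\tau\to0 .
\]
Let $B$ be a block of size $m$, and write $\bar s_k=b_kw$ for $k\in B$, with $b_k\in\Q^*$. For $k\notin B$ put $x_k=\xi_0(\bar s_k/w)\ne0$. Then $\sigma_1\sim\tau^4$, and for $i\in B$,
\[
\sigma_{u_{ki}}\sim\tau^4b_k^2/b_i^2\quad(k\in B),\qquad
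\sigma_{u_{ki}}\sim\tau^2x_k^2/b_i^2\quad(k\notin B).
\]
Substitute $y=\sigma_1Y/b_i^2$ in $T_i$. The powers of $b_i$ cancel, and
\[
\tau^{2n+2m-4}\,T_i\ \longrightarrow\ \frac{(-1)^{n-m}}{\prod_{k\notin B}x_k^2}\cdot\frac1{m_i}\operatorname*{Res}_{Y=b_i^2}\frac{Y^{n-1}}{\prod_{k\in B}(Y-b_k^2)} .
\]
Here $m_i$ is the number of $k\in B$ with $b_k^2=b_i^2$. Summing over $i\in B$ thus counts each residue once, and the sum of these residues is $h_{n-m}((b_k^2)_{k\in B})>0$. So blocks of equal size cannot cancel. The sum of the $T_i$ over a nonempty union of blocks therefore has exact order $\tau^{4-2n-2m}$, where $m$ is the size of the largest block.

By \eqref{sub}, each $W_i$ now contains some $W'_j$, and each $W'_j$ contains some $W_i$. So all the spans have the same dimension and these inclusions are equalities. Taking $V=W$ gives \eqref{ident}.

Step 4. Suppose that $I=\{i\}$. By Step 3, all blocks in $J$ have size one. So in these rows no entry other than the diagonal entry $1$ has a rational image, and \eqref{ident} reads
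\[
1=\sum_{j\in J}Q_i/Q'_j
\]
on all of $X(A)$. Restrict this to the compact group of unitary characters with $\chi(1)=1$. There $D_u=-|1-[u]|^2$, and $\log|D_u|$ has integral $0$ whenever $\bar u\notin\Q$. So each $Q_i/Q'_j$ is positive almost everywhere, and its logarithm has integral $0$. If $|J|\ge2$, it would be less than $1$ almost everywhere, which is impossible. Hence $J=\{j\}$ and $Q_i=Q'_j$. By Lemma \ref{L4} this contradicts \eqref{noniso}. So $|I|\ge2$, and by symmetry $|J|\ge2$.
\end{proof}

Choose any one of the spans and call it $S$. From now on $I$ and $J$ refer to $S$. After renumbering and rescaling, we may assume that $s_1=s'_1=1$ and $W_1=W'_1=S$. Then $W_k=\bar s_k^{\,-1}S$ and $W'_k=(\bar s'_k)^{-1}S$. Let
\[
\OO=\{\theta\in R\otimes\Q:\ \theta S\subset S\}.
\]
This is a $\Q$-algebra contained in $S$. Neither $\OO$ nor the isomorphism class of the $\OO$-module $S$ depends on the choice of span. We have $W_k=W_l$ if and only if $\bar s_k/\bar s_l\in\OO^*$, and $W_k=W'_l$ if and only if $\bar s_k/\bar s'_l\in\OO^*$.

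For an algebra homomorphism $\phi:\OO\to\C$, let $\Lambda_\phi$ be the complex vector space of $\Q$-linear maps $\lambda:S\to\C$ satisfying $\lambda(\theta x)=\phi(\theta)\lambda(x)$ for all $\theta\in\OO$, $x\in S$. We write $\lambda(u)$ for $\lambda(\bar u)$.

\begin{lemma}\label{L6}
For every $\phi$ we have $\dim\Lambda_\phi\le(n-1)/2$.
\end{lemma}

\begin{proof}
Let $g$ be the number of spans. An element of $\Lambda_\phi$ is determined by its values at one $s_k$ for each span. So $\dim\Lambda_\phi\le g\le n/2$, by Lemma \ref{L5}. Suppose that $\dim\Lambda_\phi=n/2$. Then $g=n/2\ge2$, and each span belongs to exactly two indices of $s$ and two of $s'$.

Number the spans, with $S$ first. There are $\lambda_1,\ldots,\lambda_g\in\Lambda_\phi$, with $\lambda_1(1)=1$, such that $\lambda_c(s_k)\ne0$ exactly when $W_k$ is the $c$-th span. The same then holds for $s'$. Consider only the four rows with span $S$, and say that an entry $u$ has \emph{colour} $c$ if $\lambda_c(u)\ne0$. Every entry has exactly one colour, and every row has two entries of each colour.

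We work on a component $X_\psi$ with $\psi$ faithful. There $\sigma_u=\sigma_v$ only if $u=\pm v$. Its coordinate ring is a Laurent polynomial ring, so it has unique factorization. Each $\lambda_c$, extended linearly to $A\otimes\Q$, defines a grading of this ring with degrees in $\C$.

(a) \emph{If $u$ has colour $c\ge2$, then the non-unit $D_u$ is coprime to $D_v$ for every entry $v\ne\pm u,\pm1$. It is also coprime to every nonzero $\lambda_1$-homogeneous element.}

Indeed, for $\bar w\ne0$ the irreducible factors of $1-[w]$ are binomials $1-\eta[w_0]$, with $\eta\in\C^*$ and $\bar w_0\in\Q^*\bar w$. As $\lambda_1(u\pm1)\ne0$, this gives the second claim. After changes of signs, a common factor of $D_u$ and $D_v$ divides $1-[u-1]$ and $1-[v-1]$. This forces $\bar v-1=x(\bar u-1)$ with $x\in\Q^*$. Applying $\lambda_c$ shows that $v$ has colour $c$, and applying $\lambda_1$ gives $x=1$. Then $[v]/[u]$ is a constant other than $1$, so the two binomials have no common zero. This proves (a).

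Suppose that $s_k=\pm s_l$ for some $k\ne l$, and take $S=W_k$. The left side of \eqref{ident} has a double pole. Hence so does the right side, and the two rows of $s'$ coincide as well. The coefficient of the double pole is $\prod D_u^{-1}$, taken over the entries of colour at least $2$ in the row. By (a), the rows of $s$ and $s'$ agree, contrary to \eqref{noniso}. The same applies to $s'$. So the entries of each row are distinct up to sign, and
\begin{equation}\label{simple}
\sum_{i\in I}1/Q_i=\sum_{j\in J}1/Q'_j .
\end{equation}
Combine equal rows in \eqref{simple}; by \eqref{noniso} no term cancels. For the rest of the proof, equal rows are counted once and entries are taken up to sign. By (a), each entry of colour at least $2$ lies in at least two rows. Call an entry of colour $c\ge2$ \emph{extremal} if it maximizes $|\lambda_c|$.

(b) \emph{An extremal entry lies in at least three rows.}

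Suppose that an extremal entry $u$, of colour $c$, lies in exactly two rows. Scale $\lambda_c$ so that $\lambda_c(u)=1$. Write the denominators of these rows in \eqref{simple} as $D_uD_vH$ and $D_uD_{v'}H'$, where $v,v'$ are the other entries of colour $c$. Then $H$ and $H'$ have $\lambda_c$-degree $0$. The remaining denominators are coprime to $D_u$, so $D_u$ divides $D_vH-\gamma D_{v'}H'$ for some $\gamma\in\Q^*$. Since $D_v=D_u+\sigma_u-\sigma_v$, we have
\[
(\sigma_u-\sigma_v)H-\gamma(\sigma_u-\sigma_{v'})H'=D_uU
\]
for some $U$ in the coordinate ring.

The $\lambda_c$-degrees on the left are nonzero and lie in the closed unit disc. Those in $D_u$ are $1,0,-1$. Suppose that $U\ne0$. Order $\C$ by real part and then by imaginary part, and let $d_+$ and $d_-$ be the largest and smallest degrees in $U$. Both $d_++1$ and $d_--1$ lie in the unit disc, which forces $d_+=d_-=0$. But then $D_uU$ has a nonzero part of degree $0$. Hence $U=0$.

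The factors $\sigma_u-\sigma_v$ and $\sigma_u-\sigma_{v'}$ are nonzero and have $\lambda_1$-degree $0$. By (a), the two rows have the same entries in all colours other than $1$ and $c$. Cancelling these, we get
\[
(\sigma_u-\sigma_v)D_\beta=\gamma(\sigma_u-\sigma_{v'})D_{\beta'},
\]
where $1,\beta$ and $1,\beta'$ are the entries of colour $1$. So the $\lambda_1$-homogeneous parts of $D_\beta=[\beta]+[-\beta]-[1]-[-1]$ are those of $D_{\beta'}$, multiplied by a common factor.

If $\lambda_1(\beta)\ne\pm1$, the same holds for $\beta'$, and the parts of degree $1$ show that this factor is $1$. Otherwise we may assume that $\lambda_1(\beta)=\lambda_1(\beta')=1$. The ratio of the parts of degrees $1$ and $-1$ is then $-[\beta+1]$, so $\beta=\beta'$. In both cases $\beta=\pm\beta'$ and $\sigma_u-\sigma_v=\gamma(\sigma_u-\sigma_{v'})$.

On the unitary part of $X_\psi$, the real functions $2-\sigma_u$, $2-\sigma_v$, $2-\sigma_{v'}$ are thus three points of a line. They all have $L^2$-norm $\sqrt2$, so two of them coincide. Hence $v=\pm v'$, and the two rows are equal. This contradiction proves (b).

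The rows have at most eight places of each colour, so by (b) each colour has at most two extremal entries. Also, an extremal entry $u$ lies in two different rows of the same vector, say $s$. These rows are $\mathcal R$ and $\beta^{-1}\mathcal R$, where $1,\beta$ are the entries of colour $1$ in $\mathcal R$. Then $\beta u$ and $\beta^{-1}u$ are entries too. By maximality $|\phi(\bar\beta)|=1$, so both are extremal. They differ from $\pm u$, whence $\beta^2=\pm1$.

Multiplication by $\beta$ therefore interchanges the two rows of $s$, and fixes no entry. These rows agree in colour $1$, so they differ in some colour $c\ge2$. If they shared an entry $v$ of colour $c$, they would also share $\beta v$. So they contain four different entries of colour $c$. Each of these must also lie in a row of $s'$, and those rows have at most four places of colour $c$. Thus every entry of colour $c$ lies in exactly two rows, which contradicts (b).
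\end{proof}

\begin{lemma}\label{L7}
Suppose that $\dim S=n$ and $\OO=\Q\oplus\mm$, where $\mm\ne0$ and $\mm^2=0$. Suppose also that there is a linear form $\lambda:S\to\Q$ with $\theta x=\lambda(x)\theta$ for all $\theta\in\mm$, $x\in S$. Then the two lens spaces form an LMR pair for almost all $\nu$.
\end{lemma}

\begin{proof}
The images of the entries of any row are linearly independent. So \eqref{ident} takes the form \eqref{simple} on all of $X(A)$.

We have $\lambda(1)=1$ and $\lambda(\mm)=0$. As $s_k$ is a unit, $b_k=\lambda(s_k)$ is nonzero. Change signs so that all $b_k$, and likewise all $b'_k$, are positive. Write $\bar s_k=b_k(1+\alpha_k)$. Then $\lambda(\alpha_k)=0$, $\alpha_1=0$, and $1,\alpha_2,\ldots,\alpha_n$ is a basis of $S$. For $i\in I$ we have $\alpha_i\in\mm$, so $\alpha_i\alpha_k=0$ for all $k$, and
\begin{equation}\label{root}
\bar u_{ki}=\frac{b_k}{b_i}(1+\alpha_k-\alpha_i).
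\end{equation}
In this proof, an entry of $s$ means $u_{ki}$ with $i\in I$ and $k\ne i$, and similarly for $s'$. All entries satisfy $\lambda(u)>0$.

We claim that a weight $w$ of an entry of $s$, with $\bar w\notin\mm$, is proportional in $S$ to no other weight of an entry of $s$. By \eqref{root}, the weights of $u_{ki}$ are proportional to $\alpha_k-\alpha_i+1\pm x$, where $x=b_i/b_k$. So a proportionality can occur only with a weight of $u_{ik}$. It requires $2\pm x\pm x^{-1}=0$ for some choice of signs. For positive rational $x$ this means that $x=1$ and both signs are minus. Then $\bar w=\alpha_k-\alpha_i\in\mm$, which proves the claim. The same holds for $s'$.

Let $u$ be an entry in row $i$ of $s$. Its weight $u+1$ has image outside $\mm$. So the left side of \eqref{simple} has a pole along every component of $\{[u+1]=1\}$. Hence there is a unique weight $w'$ of $s'$ proportional to $u+1$, and $\{[u+1]=1\}\subset\{[w']=1\}$. The reverse inclusion holds by symmetry, so $w'=\pm(u+1)$. Since $\lambda$ is positive on entries, it follows that
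\begin{equation}\label{match}
u\ \text{ or }\ u+2\ \text{ is an entry of } s'.
\end{equation}
Suppose that $u$ itself lies in row $j$ of $s'$. Multiply \eqref{simple} by $D_u$ and restrict to $\{[u+1]=1\}$. Lemma \ref{L4}, applied to $A/\Z(u+1)$, shows that the other entries of rows $i$ and $j$ agree modulo $\Z(u+1)$, up to order and signs. If $\bar u\notin1+\mm$, they also agree modulo $\Z(u-1)$, for the same reason. By linear independence they then agree exactly, contrary to \eqref{noniso}.

Suppose now that some entry of $s$ or $s'$ has image outside $1+\mm$. Choose such an entry $u$ with $\lambda(u)$ maximal; by symmetry, let it belong to $s$. Then $u+2$ is not an entry, so \eqref{match} leads to the contradiction just found. Therefore all entries have images in $1+\mm$. Consequently $I=J=\{1,\ldots,n\}$ and all $b_k=1$. By \eqref{match} and symmetry, $s$ and $s'$ have the same set of entries. By \eqref{root}, different entries have different images.

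Fix $k\ne i$, and consider the row of $s'$ containing $u_{ki}$. Its other entries have the form $v_l=\pm u_{li}+z_l(u_{ki}+1)$, where $l\ne i,k$ and $z_l\in\Z$. Applying $\lambda$, we find that
\[
v_l=u_{li}\qquad\text{or}\qquad v_l=1+u_{ki}-u_{li}.
\]
In the second case $\bar v_l=\bar u_{kl}$, so $v_l=u_{kl}$. If the first case held for $l$ and the second for $l'$, then the entry $v_l/v_{l'}$ of $s'$ would have image $1+\alpha_l-\alpha_i-\alpha_k+\alpha_{l'}$. This is not of the form \eqref{root}. By \eqref{noniso}, the first case cannot hold for all $l$. So the second case holds for all $l$.

This row of $s'$ is therefore $(s_k/s_l)_l$, so $s'$ has the same rows as $(s_1^{-1},\ldots,s_n^{-1})$. Moreover, the relation $u_{kl}=1+u_{ki}-u_{li}$ says that $(s_k-s_l)(s_i-s_l)=0$, and this holds for all distinct $i,k,l$. Adding the same relation with $k$ and $l$ interchanged gives $(s_k-s_l)^2=0$. In particular $(s_k-1)^2=0$. Modulo $q_\nu=r^2t$, this means that $s_k=1+rta_k$ and $s_k^{-1}=1-rta_k$.
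\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th1}}]
Call $(q,s)$ \emph{exceptional} if $s_1=1$ and $L(q;s)$ has an isospectral, non-isometric partner with which it does not form an LMR pair. Call an ideal of $\Z[X_2,\ldots,X_n]$ \emph{small} if, for some constant $C$, it has at most $Cp^{a(n-1)/2-1}$ zeros modulo every prime power $p^a$. The number of zeros modulo $q$ is multiplicative in $q$. So it suffices to find finitely many small ideals such that, for every exceptional $(q,s)$ with $q$ large, $(s_2,\ldots,s_n)$ is a zero of one of them.

Suppose that this is impossible. There are only countably many ideals, so we can list the small ones. Choose an exceptional $(q_\nu,s^{(\nu)})$, with $q_\nu>\nu$, that gives a zero of none of the first $\nu$ ideals in the list. Choose a partner $s'^{(\nu)}$ as in the definition. Apply the preceding construction to this sequence, with $S=W_1$.

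Let $\mathfrak a$ be the ideal of polynomials vanishing at $(s_2,\ldots,s_n)\in R^{n-1}$. It is finitely generated, so $s^{(\nu)}$ gives a zero of $\mathfrak a$ for almost all $\nu$. We obtain a contradiction by showing that $\mathfrak a$ is small.

We may assume that $\bar s_1,\ldots,\bar s_d$ is a basis of $S$. Let $v$ be the column vector $(s_1,\ldots,s_d)$. For a basis $\theta_1,\ldots,\theta_m$ of $\OO$, define rational matrices by $\theta_j\bar v=M_j\bar v$. The first coordinate gives $\theta_j=(M_j\bar v)_1$. After multiplying the $\theta_j$ by a suitable positive integer, the $M_j$ are integral and
\[
M_jv=(M_jv)_1\,v
\]
holds over $R$ itself. There is also an integer $K\ge1$ such that every $Ks_k$ is an integral combination of $s_1,\ldots,s_d$. Hence $\mathfrak a$ has at most $K^n\rho(p^a)$ zeros modulo $p^a$, with $\rho$ as in Lemma \ref{L3}.

The map $\lambda\mapsto(\lambda(s_1),\ldots,\lambda(s_d))$ identifies the nonzero spaces $\Lambda_\phi$ with the common eigenspaces of the $M_j$. By Lemma \ref{L6}, Lemma \ref{L3} therefore applies. In its case (i) the ideal $\mathfrak a$ is small.

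In case (ii), let $\mm$ be the span of the $\theta_j-\alpha_j$, and let $b\in\Q^n$ span the line in question. Then $\mm\ne0$. By nilpotence $N_jb=0$ for all $j$, so $\mm^2=0$. For $\theta\in\mm$ we have $\theta\bar v=xb$ with some $x\in S$. Thus $b_1\ne0$ and $\theta\bar s_k=(b_k/b_1)\theta$. By Lemma \ref{L7}, almost all our pairs are LMR pairs, contrary to their choice.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th2}}]
In proving \eqref{single} we may assume that $q$, and hence $rt\ge\sqrt q$, is large. By Theorem \ref{Th1} and Lemma \ref{L1}, up to an error $O(R_n(q))$ we have to count the classes of the spaces $L(q;1+rta)$ with $a$ admissible that are not isometric to $L(q;1-rta)$.

Reducing the isometry criterion modulo $rt$ shows that $a$ and $a'$ give isometric spaces exactly when they differ by a permutation and a translation (cf.\ \cite{DD}). These operations form a group of order $n!\,r$.

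If $a$ has a nontrivial stabilizer, then $a_{\pi(k)}=a_k+c$ for all $k$, where $\pi$ is not the identity and $n!\,c=0$. There are $O(r^{n-1})$ such vectors. If $a$ and $-a$ lie in the same orbit, then $a_{\pi(k)}=c-a_k$ for some $\pi$ and $c$. Given $\pi$ and $c$, an even cycle allows $r$ choices and an odd cycle at most two. So there are $O(r^{1+\lfloor n/2\rfloor})=O(r^{n-1})$ such vectors.

The required number of classes is therefore $\delta_n(r)r^{n-1}/n!+O(r^{n-2})$. Since $r^{n-2}\le q^{(n-1)/2}/(rt)\le R_n(q)$, this proves \eqref{single}.

The series $\sum_qq^{-\varepsilon}\prod_{p\mid q}(C/p)$ converges, by its Euler product. Hence $\sum_{q\le x}R_n(q)\ll x^{(n-1)/2+\varepsilon}$. By Lemma \ref{L2}, the main terms in \eqref{single} add up to
\[
\sum_{t\le x}\mu^2(t)\left(\frac{\kappa_n}{n\cdot n!}\Bigl(\frac xt\Bigr)^{n/2}+O\Bigl(\Bigl(\frac xt\Bigr)^{(n-1)/2+\varepsilon}\Bigr)\right).
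\]
As $n\ge3$ and $\sum_{t\le x}\mu^2(t)t^{-n/2}=\zeta(n/2)/\zeta(n)+O(x^{1-n/2})$, we obtain \eqref{total}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{Cor1}}]
The isometry criterion gives $\varphi(q)^{n-1}/(2^nn!)\le N_n(q)\le q^{n-1}$. Hence $\sum_{q\le x}N_n(q)\asymp x^n$, and the claim follows from \eqref{total}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{Cor2}}]
The bound for primes follows from \eqref{single}.

Multiplying all the $\omega_k$ by one root of unity preserves the property of being balanced. If $\eta^m=1$ and $\eta\ne1$, then $h_m(1,1,\eta)=1+m/(1-\eta)$, which is real only for $\eta=-1$. So a triple is balanced if and only if its coordinates are distinct or it is, up to order, a multiple of $(1,1,\pm1)$. Hence $a$ is admissible exactly when, for all $m\mid r$ and $\{i,j,k\}=\{1,2,3\}$,
\[
m\mid a_i-a_j\quad\Longrightarrow\quad m\mid2(a_k-a_i).
\]
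For $n=3$ this is the condition of DeFord and Doyle quoted in the introduction. The only space that can form an LMR pair with $L(q;s)$ is $L(q;s_1^{-1},\ldots,s_n^{-1})$. So the last assertion follows from Theorem \ref{Th1}, Lemma \ref{L1} and \cite[Th.~1]{DD}.

It is enough to test prime powers $m$, so $\delta_3$ is multiplicative. For odd $p$ the condition says that, modulo each power of $p$ dividing $r$, the coordinates are all equal or all distinct. Thus
\[
\delta_3(p^k)=p^{-2k}+\frac{(p-1)(p-2)}{p^2}\sum_{j=0}^{k-1}p^{-2j}=\frac{p-2+3p^{-2k}}{p+1}.
\]
Modulo $2^k$ the condition fails exactly when, for some $j\le k-2$, the coordinates all agree modulo $2^j$ but not modulo $2^{j+1}$, while two of them agree modulo $2^{j+2}$. Thus, for $k\ge1$,
\[
\delta_3(2^k)=1-\frac38\sum_{j=0}^{k-2}4^{-j}=\frac12+\frac2{4^k}.
\]
The Euler factor $(1-1/p)\sum_{k\ge0}\delta_3(p^k)p^{-k}$ of $\kappa_3$ is therefore $25/28$ for $p=2$, and $(1-3p^{-2}+2p^{-3})/(1-p^{-3})$ for odd $p$. The latter expression equals $4/7$ at $p=2$. Hence
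\[
\kappa_3=\frac{25}{16}\,\zeta(3)\prod_p\Bigl(1-\frac3{p^2}+\frac2{p^3}\Bigr),
\]
which gives the stated value of $c_3$.
\end{proof}

\end{document}
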